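\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\sg}{\mathcal{Q}}
\newcommand{\heat}{\mathcal{P}}
\newcommand{\gmc}{\mathcal{G}}
\newcommand{\Msp}{\mathcal{M}_+}
\newcommand{\Cloc}{\widehat{\mathcal{C}}}
\newcommand{\Cc}{C_{\mathrm{c}}}
\newcommand{\Psp}{\Upsilon}
\newcommand{\hk}{\mathsf{p}}
\newcommand{\jfn}{\mathsf{j}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}

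\title[Conditional GMC by splitting the noise]{The conditional GMC structure of the stochastic heat flow by splitting the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Clark and Tsai: the Gaussian Multiplicative Chaos (GMC) of strength $a$ over the polymer measure $M^\theta$ of the Stochastic Heat Flow (SHF) has the law of $M^{\theta+a}$.
For the mollified stochastic heat equation, the corresponding statement follows by splitting the noise into two independent parts.
We show that it survives the limit, by an argument that involves only second moments and a single time interval.
\end{abstract}

\maketitle

\section{Introduction}
\label{s.intro}

This paper concerns the way the critical two-dimensional Stochastic Heat Flow (SHF) depends on its coupling constant.
The SHF is a family of random measures $Z^\theta_{s,t}$ on $\R^2\times\R^2$, indexed by times $s<t$, with a parameter $\theta\in\R$.
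Caravenna, Sun, and Zygouras \cite{CSZ23} obtained it as a limit of directed polymers.
Tsai \cite{Tsa24} characterized it by axioms and showed that it is also the limit of the mollified Stochastic Heat Equation (SHE).
Clark and Mian \cite{CM24} lifted $Z^\theta_{s,t}$ to a random measure $M^\theta=M^\theta_{[s,t]}$ on continuous paths, the polymer measure.

Clark and Mian also found that raising $\theta$ by $a$ multiplies the second moment of $M^\theta$ by $e^{a\tau}$, where $\tau(\gamma,\eta)$ is the intersection local time of the paths $\gamma$ and $\eta$.
Passing to a Gaussian Multiplicative Chaos (GMC) with covariance $a\tau$ has the same effect on the second moment.
This suggests that $M^{\theta+a}$ is a GMC over the random measure $M^\theta$, as Clark had shown for a hierarchical model \cite{Cla19}.
Clark and Tsai confirmed this in \cite[Theorem~1.1]{CT25}, and our purpose is to give a simpler proof of their theorem.
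In the statement, $Y_\star$ is the spectral square root of $\tau$ with respect to $M^\theta$, and $\gmc$ denotes the GMC; both are defined in Section~\ref{s.tools.gmc}.

\begin{thm}\label{t.main}
Let $s<t$, $\theta\in\R$, and $a\geq0$.
Let $\xi=(\xi_1,\xi_2,\ldots)$ be iid centered Gaussians of variance $a$, independent of $M^\theta_{[s,t]}$.
Then
\begin{align}
	\gmc\big[M^\theta_{[s,t]},Y_\star,\xi\big]
	\text{ and }
	M^{\theta+a}_{[s,t]}
	\text{ have the same law.}
\end{align}
\end{thm}

To our knowledge, the proof in \cite{CT25} is the only previous one.
It verifies that the left-hand measure satisfies the axioms of \cite{Tsa24} with parameter $\theta+a$.
One of the axioms prescribes four moments, which are matched by resumming the diagram expansion of the delta-Bose gas \cite[Section~3]{CT25}.
Another is the Chapman--Kolmogorov equation, for which the GMCs over all dyadic intervals have to be coupled.
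This calls for comparing operators on $L^2$ spaces whose measures are expected to be mutually singular, and for building a Hilbert space that holds all the noises \cite[Sections~4--5]{CT25}.
None of these steps is needed below, and we use no result of \cite{CT25}.

\subsection{Splitting the noise}
\label{s.intro.ideas}
Let $M^\theta_\e$ be the polymer measure of the SHE mollified at scale $\e$.
The variance of its noise is affine in $\theta$.
Hence $M^{\theta+a}_\e$ can be realized as an exact GMC $N_\e$ over $M^\theta_\e$, driven by a second, independent noise with an explicit covariance $ak_\e$.
Any limit point $(M,N)$ of $(M^\theta_\e,N_\e)$ has the desired marginal laws, and the problem is to show that $N$ is a GMC over $M$.
Two observations solve it.

The first is that $k_\e$ converges to $\tau$ without any new estimate.
Tilting the second moment of $M^\theta_\e$ by $e^{bk_\e}$ merely changes $\theta$ to $\theta+b$.
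So the convergence of the second moments for \emph{every} $\theta$ is already the convergence of the Laplace transform of $k_\e$ to that of $\tau$.

The second is that we need not follow the extra noise itself, but only its averages against $M^\theta_\e$.
In the limit these averages produce the Gaussians $\xi_j$, and a Gaussian shift formula shows that the conditional expectations of $N$ given $M,\xi_1,\ldots,\xi_n$ form Kahane's martingale.
By Fatou's lemma, this martingale exhausts the second moment of $N$, so it converges to $N$.

\subsection{Inputs, related work}
\label{s.intro.inputs}
Besides the definitions of the objects involved, we rely on three earlier results, stated in Propositions~\ref{p.CM} and \ref{p.inputs}.
They are the second-moment identity of Clark and Mian mentioned above, the convergence of the mollified SHE to the SHF \cite{Tsa24}, and the convergence of the two-particle semigroup \cite{BC98,GQT21}.
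The last two concern one value of $\theta$ at a time, and none of the three involves a GMC.
Higher moments and the axioms enter only through the existence of the SHF as the limit of the SHE.

Several ingredients of the argument are borrowed.
Adding an independent field to iterate a GMC goes back to Kahane \cite{Kah85}, and it is pointed out in \cite{CT25} that $M^\theta_\e$ is a GMC on path space.
Recognizing a GMC from its response to Gaussian shifts is the idea of Shamov \cite{Sha16}.
Berestycki \cite{Ber17} identifies limits of mollified chaoses by conditioning on finitely many modes, and Junnila and Saksman \cite{JS17} compare approximations through second moments.
Switching off the noise on short time intervals, as we do in Section~\ref{s.conv}, is a device of \cite{CM24}.
A different Gaussian property of the prelimit, convexity, is transferred to the SHF by Liu and Xie \cite{LX26}.

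\subsection*{Outline}
Section~\ref{s.tools} fixes the definitions and states the cited results.
We prove the convergence of the polymer measures in Section~\ref{s.conv}, and that of the kernels in Section~\ref{s.kernel}.
Section~\ref{s.main} identifies the limit and proves Theorem~\ref{t.main}.

\section{Background and tools}
\label{s.tools}

Fix $s<t$ and give $\Psp:=C([s,t],\R^2)$ the uniform metric.
Let $\Cloc$ be the space of bounded continuous functions on $\Psp$ with bounded support.
Let $\Msp$ be the space of Borel measures on $\Psp$ that are finite on bounded sets, with the vague topology generated by $\mu\mapsto\mu f=\mu[f]:=\int f\,\d\mu$, $f\in\Cloc$.
We write $\Rightarrow$ for convergence in law, and $\e$ always tends to $0$ along a sequence.

We use two standard facts.
First, $\Msp$ is Polish, and random measures satisfy $\mu_\e\Rightarrow\mu$ if and only if $\mu_\e f\Rightarrow\mu f$ for all $f\in\Cloc$ \cite[Theorems~4.2, 4.11]{Kal17}.
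The second is the \textbf{approximation principle} \cite[Theorem~3.2]{Bil99}: in a Polish space, $U_\e\Rightarrow U$ provided that $U_{\e,n}\Rightarrow U_n$ for each $n$, that $U_n\Rightarrow U$, and that $\lim_n\limsup_\e\E[1\wedge\operatorname{dist}(U_\e,U_{\e,n})]=0$.

We also fix a countable class of test functions.
Let $D_0$ consist of the functions $1\wedge n\operatorname{dist}(\cdot,O^{\mathrm c})$, where $n\geq1$ is an integer and $O$ is a finite union of balls from a countable base of $\Psp$.
Let $D\subset\Cloc$ be the span of $D_0$ over the rationals.
The indicator of any bounded open set is an increasing limit of members of $D_0$.
Hence $D$ determines measures in $\Msp$, and it is dense in $L^1(\mu)$ and $L^2(\mu)$ for every $\mu\in\Msp$.

\subsection{Polymer measure}
\label{s.tools.PM}
Let $\hk(u,x):=e^{-|x|^2/2u}/2\pi u$, and let $W\in\Msp$ be the Wiener measure with Lebesgue initial distribution.
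We normalize the SHF as in \cite{Tsa24,CM24,CT25}.
It is independent over disjoint time intervals, and its first two moments are
\begin{align}
	\label{e.moments}
	\E Z^\theta_{u,v}=\hk(v-u,x-x')\,\d x\,\d x'\ ,
	\qquad
	\E (Z^\theta_{u,v})^{\otimes2}=\sg^\theta(v-u;x,x')\,\d x\,\d x'\ .
\end{align}
Here $\sg^\theta$ is the two-particle delta-Bose semigroup.
With $\heat$ denoting the heat semigroup on $\R^4$ and $\jfn^\theta(u):=\int_0^\infty u^{v-1}e^{\theta v}\,\Gamma(v)^{-1}\d v$, its kernel is
\begin{align}
\label{e.sg}
\begin{split}
	\sg^\theta(u;x,x')=\heat(u;x,x')
	+4\pi&\int_{u_1+u_2+u_3=u}\d\vec u\int_{\R^4}\d y\,\d y'\ \jfn^\theta(u_2)\,\hk(\tfrac{u_2}{2},y-y')
\\
	&\cdot\prod_{i=1,2}\hk(u_1,x_i-y)\,\hk(u_3,y'-x'_i)\ .
\end{split}
\end{align}

Given $s=t_0<\cdots<t_\ell=t$, a function $g\in\Cc((\R^2)^{\ell+1})$, and a small $r>0$, put
\begin{align}
	\label{e.gap}
	[Z^\theta]_r\,g
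	:=
	\int g(x_0,\ldots,x_\ell)\,Z^\theta_{t_0,t_1}(\d x_0,\d x_1)
	\prod_{j=1}^{\ell-1}\hk(r,x_j-y_j)\,Z^\theta_{t_j+r,t_{j+1}}(\d y_j,\d x_{j+1})\ .
\end{align}
The \textbf{polymer measure} of \cite[Section~2]{CM24} is the random element $M^\theta$ of $\Msp$ determined by
\begin{align}
	\label{e.PM}
	M^\theta\big[g(\gamma(t_0),\ldots,\gamma(t_\ell))\big]
	=\lim_{r\to0}\,[Z^\theta]_r\,g
	\quad\text{in }L^2\ .
\end{align}
Its mean is $W$, and its marginal at the times $s,t$ is $Z^\theta_{s,t}$.
We write $\Q^\theta:=\E(M^\theta)^{\otimes2}$.

\subsection{Intersection local time}
\label{s.tools.inters}
The following result is \cite[Theorem~2.15]{CM24}, which rests on \cite{CM23}.
The radius $\delta$ below is $\sqrt2$ times the small parameter of those papers.

\begin{prop}[Clark--Mian]\label{p.CM}
For every $\theta\in\R$, the limit
\begin{align}
	\tau(\gamma,\eta):=\lim_{\delta\to0}\frac{1}{\delta^2|\log\delta|^2}\int_s^t\d u\ 1_{|\gamma(u)-\eta(u)|\leq\delta}
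\end{align}
exists in $L^1(\Q^\theta)$ on bounded subsets of $\Psp^2$, and
\begin{align}
	\label{e.RN}
	\Q^{\theta+b}=e^{b\tau}\,\Q^\theta\ ,\qquad b\geq0\ .
\end{align}
\end{prop}

\subsection{GMCs}
\label{s.tools.gmc}
We follow the setup of \cite[Section~2.3]{CT25}.
Write $M=M^\theta$ and $w(\gamma):=e^{-|\gamma(s)|}$, and let $(\cdot,\cdot)$ be the inner product of $L^2(wM)$.
On this space consider the symmetric operator
\begin{align}
	\label{e.T}
	(Tf)(\gamma):=\int_\Psp M(\d\eta)\,w(\eta)\,\tau(\gamma,\eta)\,f(\eta)\ .
\end{align}
It is a.s.\ Hilbert--Schmidt.
Indeed, use $\tau^2\leq2e^\tau$ and \eqref{e.RN}, and then integrate \eqref{e.sg} over $x'$ to get
\begin{align*}
	\tfrac12\,\E(wM)^{\otimes2}[\tau^2]
	\leq\Q^{\theta+1}[w^{\otimes2}]
	\leq\|e^{-|\cdot|}\|_{L^1(\R^2)}^2+4\pi(t-s)\,\|e^{-|\cdot|}\|^2_{L^2(\R^2)}\int_0^{t-s}\jfn^{\theta+1}(u)\,\d u<\infty\ .
\end{align*}
We will see in Proposition~\ref{p.kernel} that $T$ is positive.
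Let $\lambda_1\geq\lambda_2\geq\cdots>0$ be its nonzero eigenvalues, with orthonormal eigenfunctions $u_1,u_2,\ldots$, and put $v_j:=\sqrt{\lambda_j}\,u_j$.
(If the rank is finite, all sums over $j$ stop there.)
The operator $Y_\star:\ell^2\to L^2(wM)$ sends the $j$th coordinate vector to $v_j$.
By the spectral theorem,
\begin{align}
	\label{e.spectral}
	\tau_n:=\sum_{j\leq n}v_j\otimes v_j\longrightarrow\tau
	\quad\text{in }L^2\big((wM)^{\otimes2}\big)\ .
\end{align}
For $\xi$ as in Theorem~\ref{t.main}, \textbf{Kahane's martingale} is
\begin{align}
	\label{e.kahane}
	G_n(\d\gamma):=M(\d\gamma)\,\exp\sum_{j\leq n}\Big(\xi_j\,v_j(\gamma)-\frac a2\,v_j(\gamma)^2\Big)\ .
\end{align}
The \textbf{GMC} $\gmc=\gmc[M,Y_\star,\xi]$ is its limit, that is, the random measure with $\gmc h=\lim_nG_nh$ a.s.\ for every $h\in\Cloc$.
This is the usual construction of the chaos characterized in \cite{Sha16}.
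Our proof also shows that the limit exists and has conditional mean $M$.

\subsection{Mollified SHE}
\label{s.tools.she}
Fix a nonnegative $\varphi\in\Cc^\infty(\R^2)$ of integral $1$, and put $\Phi(x):=\int\varphi(x+y)\varphi(y)\,\d y$.
Write $\varphi_\e:=\e^{-2}\varphi(\cdot/\e)$ and $\Phi_\e:=\e^{-2}\Phi(\cdot/\e)$.
Given a spacetime white noise $\zeta$, take a jointly measurable version of the Gaussian field
\begin{align*}
	H_\e(\gamma):=\int_s^t\!\int_{\R^2}\varphi_\e(\gamma(u)-x)\,\zeta(\d u,\d x)\ ,
	\quad\text{with covariance }
	R_\e(\gamma,\eta):=\int_s^t\Phi_\e(\gamma(u)-\eta(u))\,\d u\ .
\end{align*}
The critical coupling constant is
\begin{align}
	\label{e.beta}
	\beta^\theta_\e:=\frac{2\pi}{|\log\e|}+\frac{\pi(\theta+c_\varphi)}{|\log\e|^2}\ ,
\end{align}
where $c_\varphi:=2\gamma_{\mathrm{EM}}-2\log2+2\iint\Phi(x)\Phi(x')\log|x-x'|\,\d x\,\d x'$ and $\gamma_{\mathrm{EM}}$ is Euler's constant.
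For small $\e$, define
\begin{align}
	\label{e.PMe}
	M^\theta_\e(\d\gamma):=W(\d\gamma)\,\exp\Big(\sqrt{\beta^\theta_\e}\,H_\e(\gamma)-\tfrac12\beta^\theta_\e\,R_\e(\gamma,\gamma)\Big)\ .
\end{align}
Its mean is $W$, and its second moment is
\begin{align}
	\label{e.Qe}
	\Q^\theta_\e:=\E(M^\theta_\e)^{\otimes2}=e^{\beta^\theta_\e R_\e}\,W^{\otimes2}\ .
\end{align}
Let $Z^\theta_{\e;u,v}$ be the endpoint marginal of the same construction over $[u,v]$.
By the Feynman--Kac formula \cite{BC95}, it is the fundamental solution of the mollified SHE $\partial_uZ=\frac12\Delta Z+\sqrt{\beta^\theta_\e}\,(\varphi_\e*\zeta)Z$.
Its second moment is the kernel of $\sg^\theta_\e(v-u)$, where $\sg^\theta_\e$ is the semigroup generated by $\frac12\Delta+\beta^\theta_\e\Phi_\e(x_1-x_2)$ on $L^2(\R^4)$.

\begin{prop}\label{p.inputs}
The following hold for every $\theta\in\R$.
\begin{enumerate}
\item\label{p.inputs.1}
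\textup{\cite[Proposition~1.5]{Tsa24}}
We have $Z^\theta_{\e;u,v}\Rightarrow Z^\theta_{u,v}$ in the vague topology, jointly for any finitely many pairs $u<v$.
\item\label{p.inputs.2}
\textup{\cite[Theorems~1.1, 1.6]{GQT21}}
The semigroup $\sg^\theta$ is strongly continuous on $L^2(\R^4)$, and $\sg^\theta_\e(u)\to\sg^\theta(u)$ strongly for every $u\geq0$.
\end{enumerate}
\end{prop}

\section{Convergence of the polymer measures}
\label{s.conv}

The goal of this section is to lift Proposition~\ref{p.inputs} to path space.

\begin{prop}\label{p.conv}
For every $\theta\in\R$, we have $M^\theta_\e\Rightarrow M^\theta$ in $\Msp$, and
\begin{align}
	\label{e.Qconv}
	\Q^\theta_\e[f\otimes f']\longrightarrow\Q^\theta[f\otimes f']\ ,\qquad f,f'\in\Cloc\ .
\end{align}
\end{prop}

No tightness estimate is required, because the mean of $M^\theta_\e$ does not depend on $\e$.

\begin{lem}\label{l.closed}
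Let $\nu_\e$ and $\nu$ be random measures that all have the same $\sigma$-finite mean $m$.
If $\nu_\e f\Rightarrow\nu f$ for a dense set of $f\in L^1(m)$, then this holds for all $f\in L^1(m)$.
\end{lem}
\begin{proof}
Both $\E|\nu_\e f-\nu_\e f'|$ and $\E|\nu f-\nu f'|$ are at most $m|f-f'|$, so the approximation principle applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.conv}]
We drop $\theta$ from the notation.
By Lemma~\ref{l.closed}, the first claim follows once we show that $M_\e f\Rightarrow Mf$ for $f=g(\gamma(t_0),\ldots,\gamma(t_\ell))$, where $s=t_0<\cdots<t_\ell=t$ and $g$ is a linear combination of products $g_0\otimes\cdots\otimes g_\ell$ with $g_j\in\Cc(\R^2)$.
Indeed, such functions $f$ are dense in $L^1(W)$.

Define $M_{\e,r}$ by \eqref{e.PMe}, but with the gaps $(t_j,t_j+r)$, $1\leq j<\ell$, removed from the time integrals in $H_\e$ and $R_\e$.
Then $M_{\e,r}f$ is the conditional expectation of $M_\e f$ given the noise outside the gaps.
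By the Markov property of $W$, it equals $[Z_\e]_r\,g$, namely \eqref{e.gap} with $Z_\e$ in place of $Z$.

The latter is the integral of a fixed function against $Z_{\e;t_0,t_1}\otimes\bigotimes_{j=1}^{\ell-1}Z_{\e;t_j+r,t_{j+1}}$.
By independence, this product measure has the same mean as its counterpart for $Z$, and the fixed function is integrable against that mean.
Proposition~\ref{p.inputs}\eqref{p.inputs.1} gives convergence in law when the product measure is tested against sums of tensor products of functions in $\Cc(\R^4)$.
Lemma~\ref{l.closed} therefore yields
\begin{align}
	\label{e.conv.1}
	M_{\e,r}f\Rightarrow[Z]_r\,g\quad\text{for each small }r>0\ .
\end{align}

Next we claim that
\begin{align}
	\label{e.conv.2}
	\lim_{r\to0}\limsup_{\e\to0}\E(M_\e f-M_{\e,r}f)^2=0\ .
\end{align}
By the triangle inequality we may take $g=g_0\otimes\cdots\otimes g_\ell$.
Put $F_j:=g_j^{\otimes2}$, acting by multiplication when $0<j<\ell$.
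The Feynman--Kac formula for two paths gives, for small $r\geq0$,
\begin{align*}
	S_\e(r):=\E(M_{\e,r}f)^2
	=\Big\langle F_0,\ \sg_\e(t_1-t_0)\prod_{j=1}^{\ell-1}\Big(F_j\,\heat(r)\,\sg_\e(t_{j+1}-t_j-r)\Big)F_\ell\Big\rangle_{L^2(\R^4)}\ ,
\end{align*}
with the factors ordered from left to right.
Since $M_{\e,r}f$ is a conditional expectation, the expectation in \eqref{e.conv.2} equals $S_\e(0)-S_\e(r)$.
By Proposition~\ref{p.inputs}\eqref{p.inputs.2}, $S_\e(r)$ converges to the same expression with $\sg$ in place of $\sg_\e$, and that expression is continuous at $r=0$.
This proves \eqref{e.conv.2}.
The approximation principle now gives $M_\e f\Rightarrow Mf$ from \eqref{e.conv.1}, \eqref{e.conv.2}, and \eqref{e.PM}.

For \eqref{e.Qconv}, choose $0\leq g\in\Cc(\R^2)$ with $|f|,|f'|\leq g(\gamma(s))g(\gamma(t))$.
Then $|M_\e f\cdot M_\e f'|\leq(Z_{\e;s,t}\,g^{\otimes2})^2$.
By Proposition~\ref{p.inputs} and \eqref{e.moments}, the right-hand side converges in law to $(Z_{s,t}\,g^{\otimes2})^2$ and its mean converges to the mean of this limit.
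It is therefore uniformly integrable, and \eqref{e.Qconv} follows from $M_\e\Rightarrow M$.
\end{proof}

\section{Convergence of the kernels}
\label{s.kernel}

From now on, fix $\theta\in\R$ and $a>0$; the case $a=0$ of Theorem~\ref{t.main} is trivial.
Write $M_\e:=M^\theta_\e$, and define the nonnegative, positive definite kernel
\begin{align*}
	k_\e:=\frac{\pi}{|\log\e|^2}\,R_\e\ .
\end{align*}
By \eqref{e.beta} and \eqref{e.Qe}, it satisfies the exact analog of \eqref{e.RN}:
\begin{align}
	\label{e.RNe}
	\Q^{\theta+b}_\e=e^{bk_\e}\,\Q^\theta_\e\ ,\qquad b\geq0\ .
\end{align}
Our first step is to deduce that $k_\e$ and $\tau$ can be approximated by the same continuous kernels.
Let $\Cloc\otimes\Cloc$ denote the set of finite sums $\sum_j\phi_j\otimes\psi_j$ with $\phi_j,\psi_j\in\Cloc$.

\begin{lem}\label{l.approx}
For every $0\leq\chi\in\Cloc$, the sequence $\Q^\theta_\e[\chi^{\otimes2}k_\e]$ is bounded, and there are $\kappa_n\in\Cloc\otimes\Cloc$ such that
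\begin{align}
	\label{e.approx}
	\lim_{n\to\infty}\Q^\theta\big[\chi^{\otimes2}|\tau-\kappa_n|\big]=0\ ,
	\qquad
	\lim_{n\to\infty}\limsup_{\e\to0}\Q^\theta_\e\big[\chi^{\otimes2}|k_\e-\kappa_n|\big]=0\ .
\end{align}
\end{lem}
\begin{proof}
Take $f,f'\in\Cloc$ and $b\geq0$.
By \eqref{e.RNe}, \eqref{e.Qconv} at the parameter $\theta+b$, and \eqref{e.RN},
\begin{align*}
	\Q^\theta_\e\big[e^{bk_\e}f\otimes f'\big]
	=\Q^{\theta+b}_\e[f\otimes f']
	\longrightarrow
	\Q^{\theta+b}[f\otimes f']
	=\Q^\theta\big[e^{b\tau}f\otimes f'\big]\ .
\end{align*}
The outer expressions extend to entire functions of $b$.
The same display for $|f|,|f'|$ shows that they are locally bounded, uniformly in $\e$.
By Vitali's theorem their derivatives at $0$ converge:
\begin{align*}
	\Q^\theta_\e\big[k_\e^m\,f\otimes f'\big]\longrightarrow\Q^\theta\big[\tau^m\,f\otimes f'\big]\ ,\qquad m=0,1,2\ .
\end{align*}
This gives the boundedness.
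By expanding the square, it also gives
\begin{align*}
	\Q^\theta_\e\big[\chi^{\otimes2}(k_\e-\kappa)^2\big]\longrightarrow\Q^\theta\big[\chi^{\otimes2}(\tau-\kappa)^2\big]\ ,
	\qquad\kappa\in\Cloc\otimes\Cloc\ .
\end{align*}
The space $\Cloc\otimes\Cloc$ is dense in $L^2$ of the finite measure $\chi^{\otimes2}\Q^\theta$, and $\tau$ belongs to this $L^2$ space by \eqref{e.RN}.
Choose $\kappa_n\to\tau$ there and apply the Cauchy--Schwarz inequality.
\end{proof}

Only two functionals of the kernel will be needed.
Given $f,h\in\Cloc$, a measure $\mu$, and a real kernel $k$, put $(T_{\mu,k}f)(\gamma):=\mu[k(\gamma,\cdot)\,wf]$ and
\begin{align}
	\label{e.AB}
	A(\mu,k):=\mu\big[wf\,T_{\mu,k}f\big]\ ,
	\qquad
	B(\mu,k):=\mu\big[h\,e^{\ii aT_{\mu,k}f}\big]\ .
\end{align}
Thus $T_{M,\tau}$ is the operator $T$ in \eqref{e.T}.

\begin{prop}\label{p.kernel}
For all $f,h\in\Cloc$,
\begin{align}
	\label{e.kernel}
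	\big(M_\e,\,A(M_\e,k_\e),\,B(M_\e,k_\e)\big)
	\Rightarrow
	\big(M,\,(f,Tf),\,M[h\,e^{\ii aTf}]\big)\ .
\end{align}
In particular, $T$ is a.s.\ positive.
\end{prop}
\begin{proof}
Put $\chi:=|f|+|h|$ and take $\kappa_n$ from Lemma~\ref{l.approx}.
For a kernel $\kappa=\sum_j\phi_j\otimes\psi_j$ in $\Cloc\otimes\Cloc$, the function $T_{\mu,\kappa}f=\sum_j\phi_j\,\mu[\psi_jwf]$ depends continuously on $\mu\in\Msp$ in the uniform norm.
Hence $A(\cdot,\kappa)$ and $B(\cdot,\kappa)$ are continuous on $\Msp$, and Proposition~\ref{p.conv} gives
\begin{align*}
	\big(M_\e,A(M_\e,\kappa_n),B(M_\e,\kappa_n)\big)\Rightarrow\big(M,A(M,\kappa_n),B(M,\kappa_n)\big)
	\quad\text{for each }n\ .
\end{align*}
Since $w\leq1$ and $|e^{\ii x}-e^{\ii y}|\leq|x-y|$,
\begin{align*}
	|A(\mu,k)-A(\mu,\kappa_n)|+|B(\mu,k)-B(\mu,\kappa_n)|
	\leq(1+a)\,\mu^{\otimes2}\big[\chi^{\otimes2}|k-\kappa_n|\big]\ .
\end{align*}
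For $(\mu,k)=(M,\tau)$ and $(M_\e,k_\e)$, the expectation of the right-hand side is controlled by \eqref{e.approx}.
The approximation principle gives \eqref{e.kernel}.
Finally, $A(M_\e,k_\e)\geq0$, so a.s.\ $(f,Tf)\geq0$ for all $f$ in the countable dense set $D$.
\end{proof}

\section{Identifying the limit, proof of Theorem~\ref{t.main}}
\label{s.main}

We construct a pair $(M,N)$ with the marginal laws of $M^\theta$ and $M^{\theta+a}$, and then show that, conditionally on $M$, the measure $N$ is a GMC over $M$.

\subsection{The coupling}
\label{s.main.coupling}
Let $\zeta'$ be a white noise independent of $\zeta$, and let $H'_\e$ be its analog of $H_\e$.
The field $V_\e:=\sqrt{\pi a}\,|\log\e|^{-1}H'_\e$ has covariance $ak_\e$.
Define
\begin{align*}
	N_\e(\d\gamma):=M_\e(\d\gamma)\,e^{V_\e(\gamma)-\frac a2k_\e(\gamma,\gamma)}\ ,
	\qquad
	X_\e(f):=M_\e[wf\,V_\e]\ ,\quad f\in D\ .
\end{align*}
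Since $\beta^\theta_\e+\pi a|\log\e|^{-2}=\beta^{\theta+a}_\e$, the measure $N_\e$ has the law of $M^{\theta+a}_\e$.

Given $\zeta$, the variable $X_\e(f)$ and the field $V_\e$ are jointly centered Gaussian.
The variance of $X_\e(f)$ is $aA(M_\e,k_\e)$, and its covariance with $V_\e(\gamma)$ is $a(T_{M_\e,k_\e}f)(\gamma)$.
Therefore, for $f,h\in D$,
\begin{align}
	\label{e.shift.e}
	\E\big[e^{\ii X_\e(f)}\,\big|\,\zeta\big]=e^{-\frac a2A(M_\e,k_\e)}\ ,
	\qquad
	\E\big[e^{\ii X_\e(f)}\,N_\e h\,\big|\,\zeta\big]=e^{-\frac a2A(M_\e,k_\e)}\,B(M_\e,k_\e)\ .
\end{align}

The triples $(M_\e,N_\e,X_\e)$ are tight in $\Msp\times\Msp\times\R^D$.
For the first two components this follows from Proposition~\ref{p.conv}.
For the third, $\E X_\e(f)^2\leq a\,\Q^\theta_\e[|f|^{\otimes2}k_\e]$ is bounded by Lemma~\ref{l.approx}.
Pass to a subsequence along which they converge in law to some $(M,N,X)$.
By Proposition~\ref{p.conv},
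\begin{align}
	\label{e.marginals}
	M\text{ has the law of }M^\theta\ ,\qquad N\text{ has the law of }M^{\theta+a}\ .
\end{align}
Moreover, $X$ is a.s.\ linear over the rationals, because each $X_\e$ is.

Multiply \eqref{e.shift.e} by a bounded continuous function of $M_\e$ and take expectations.
The resulting integrands are bounded by constant multiples of $1$, $N_\e|h|$, or $M_\e|h|$, so they are bounded in $L^2$ by \eqref{e.Qconv}.
We may thus pass to the limit, using the convergence of the triples on the left and Proposition~\ref{p.kernel} on the right.
Write $\PP$ and $\EE$ for a regular conditional law of $(N,X)$ given $M$ and its expectation.
We obtain that, for a.e.\ $M$ and all $f,h\in D$,
\begin{align}
	\label{e.gauss}
	\EE\,e^{\ii X(f)}&=e^{-\frac a2(f,Tf)}\ ,
\\
	\label{e.shift}
	\EE\big[e^{\ii X(f)}\,Nh\big]&=e^{-\frac a2(f,Tf)}\,M\big[h\,e^{\ii aTf}\big]\ .
\end{align}

\subsection{Recovering Kahane's martingale}
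\label{s.main.kahane}
Fix a realization of $M$ for which $T$ is positive and Hilbert--Schmidt, \eqref{e.gauss}--\eqref{e.shift} hold, $X$ is $\PP$-a.s.\ linear over the rationals, and $\EE(Nh)^2<\infty$ for all $h\in D$.
Almost every realization qualifies.

By \eqref{e.gauss}, applied to the rational multiples of $f$, the variable $X(f)$ is centered Gaussian with variance $a(f,Tf)\leq a\|T\|\,(f,f)$.
Hence $X$ extends to a bounded linear map from $L^2(wM)$ to $L^2(\PP)$.
For fixed $h\in D$, both sides of \eqref{e.gauss}--\eqref{e.shift} are continuous in $f\in L^2(wM)$, because $Nh\in L^2(\PP)$ and $h/w\in L^2(wM)$.
So the two identities hold for all $f\in L^2(wM)$.

Now define
\begin{align*}
	\xi_j:=X(u_j)/\sqrt{\lambda_j}\ .
\end{align*}
For $c\in\R^n$, the function $f=\sum_{j\leq n}c_ju_j/\sqrt{\lambda_j}$ satisfies
\begin{align*}
	X(f)=\sum_{j\leq n}c_j\xi_j\ ,\qquad(f,Tf)=|c|^2\ ,\qquad Tf=\sum_{j\leq n}c_jv_j\ .
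\end{align*}
By \eqref{e.gauss}, the $\xi_j$ are iid centered Gaussians of variance $a$ under $\PP$.
Let $G_n$ be Kahane's martingale \eqref{e.kahane} built from them.
By \eqref{e.shift} and a Gaussian integration,
\begin{align*}
	\EE\big[e^{\ii\sum_jc_j\xi_j}\,Nh\big]
	=e^{-\frac a2|c|^2}\,M\big[h\,e^{\ii a\sum_jc_jv_j}\big]
	=\EE\big[e^{\ii\sum_jc_j\xi_j}\,G_nh\big]\ .
\end{align*}
This holds for all $c\in\R^n$, so uniqueness of the Fourier transform gives
\begin{align}
	\label{e.cond}
	\EE\big[Nh\,\big|\,\xi_1,\ldots,\xi_n\big]=G_nh\ ,\qquad h\in D\ .
\end{align}

\subsection{Proof of Theorem~\ref{t.main}}
\label{s.main.pf}
It remains to show that $N$ has no randomness beyond $M$ and the $\xi_j$.
Take $h\in D_0$, so that $h\geq0$.
By \eqref{e.cond} and \eqref{e.kahane},
\begin{align*}
	\EE(Nh-G_nh)^2
	=\EE(Nh)^2-\EE(G_nh)^2
	=\EE(Nh)^2-M^{\otimes2}\big[h^{\otimes2}e^{a\tau_n}\big]\ .
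\end{align*}
Since $\tau_n\to\tau$ in measure by \eqref{e.spectral}, Fatou's lemma gives
\begin{align}
	\label{e.defect}
	0\leq\limsup_{n\to\infty}\EE(Nh-G_nh)^2
	\leq\EE(Nh)^2-M^{\otimes2}\big[h^{\otimes2}e^{a\tau}\big]\ .
\end{align}
The right-hand side is a measurable function of $M$.
By \eqref{e.marginals} and \eqref{e.RN}, its expectation is
\begin{align*}
	\Q^{\theta+a}\big[h^{\otimes2}\big]-\Q^\theta\big[h^{\otimes2}e^{a\tau}\big]=0\ .
\end{align*}
Being nonnegative, it vanishes a.s.
Thus, for a.e.\ $M$, we have $G_nh\to Nh$ in $L^2(\PP)$ for all $h\in D_0$, and hence for all $h\in D$.

Taking $f=0$ in \eqref{e.shift} shows that $\EE N=M=\EE G_n$.
As $D$ is dense in $L^1(M)$, it follows that $G_nh\to Nh$ in $L^1(\PP)$ for every $h\in\Cloc$.
The convergence also holds $\PP$-a.s., because $G_nh$ is a martingale.
In other words, $N=\gmc[M,Y_\star,\xi]$ under $\PP$.

We have shown that, for a.e.\ $M$ and any choice of the eigenfunctions, the conditional law of $N$ given $M$ is the law of the GMC over $M$ driven by iid centered Gaussians of variance $a$.
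Averaging over $M$ shows that $\gmc[M^\theta,Y_\star,\xi]$, with $\xi$ independent of $M^\theta$, has the law of $N$.
By \eqref{e.marginals}, this is the law of $M^{\theta+a}$.
\qed

\begin{rmk}
The proof identifies the joint law of every limit point $(M,N)$.
Hence $(M_\e,N_\e)\Rightarrow(M^\theta,\gmc[M^\theta,Y_\star,\xi])$ without passing to a subsequence.
That is, the coupling of $M^\theta$ and $M^{\theta+a}$ provided by Theorem~\ref{t.main} is the limit of the coupling obtained by adding independent noise to the mollified SHE.
\end{rmk}

\end{document}
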